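\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\title{Spinor sheaves on complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\CC{\mathbb C}
\newcommand\EE{\mathcal E}
\newcommand\FF{\mathcal F}
\newcommand\GG{\mathcal G}
\newcommand\MM{\mathcal M}
\newcommand\OO{\mathcal O}
\newcommand\PP{\mathbb P}
\newcommand\VV{\mathcal V}
\newcommand\ZZ{\mathbb Z}
\newcommand\kk{\Bbbk}
\renewcommand\phi\varphi
\newcommand\ev{\text{even}}
\newcommand\odd{\text{odd}}
\newcommand\Cl{{C\ell}}
\newcommand\git{/\!\!/}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator\coker{coker}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\End{End}
\DeclareMathOperator\tr{tr}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

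\begin{document}

\maketitle

\begin{abstract}
We show that a stable spinor sheaf on a quadric $Q$ of any rank remains stable on every non-degenerate complete intersection $X \subset Q$ of positive dimension, even a reducible or non-reduced one, with a sharp bound on the degrees of subsheaves. More generally, any stable Ulrich sheaf remains stable when cut by equations of degree at least 2. As an application we describe the components of the moduli space of semi-stable sheaves on $X$ that contain spinor sheaves, when $\dim X \ge 2$.
\end{abstract}

\section{Introduction}

A variety that lies on quadrics inherits their spinor bundles. On an elliptic quartic curve in $\PP^3$ one obtains in this way the line bundles of degree 2. On a general K3 surface of degree 8 in $\PP^5$ one obtains stable bundles of rank 2, whose moduli space is Mukai's double cover of the net of quadrics \cite{mukai}; see Ingalls and Khalid \cite{ik} for a detailed treatment. To continue the list one must know that spinor bundles stay stable after restriction, and since a linear system of quadrics has singular members, one must know it for singular quadrics too.

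On the quadric itself stability is understood. Ottaviani \cite{ottaviani} proved it in the smooth case. Addington \cite{spinor} attached two \emph{spinor sheaves} $S$ and $T$ to each linear space $\PP W$ on a possibly singular quadric $Q$, and proved that they are stable when $W$ is maximal and $\rank Q > 2$. They are examples of Ulrich sheaves, and Casanellas and Hartshorne \cite[Thm.~2.9]{ch} showed that an Ulrich bundle on a smooth variety is semi-stable, and is stable unless it has a proper Ulrich subbundle.

The general restriction theorems carry stability to some subvarieties. That of Mehta and Ramanathan \cite{mr} applies to general hypersurfaces of large degree. Langer's \cite[Thm.~5.2]{langer} is effective and applies to every normal hypersurface, but for a spinor bundle of rank $r$ it requires degree about $r^2/2$, which is exponential in $\dim Q$. Low degrees have been treated for particular bundles, for instance by Biswas, Chaput, and Mourougane \cite{bcm} for cotangent bundles of Hermitian symmetric spaces, usually with the help of information about the Picard group of the subvariety.

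Here we remove all hypotheses of generality, smoothness, and large degree. Let $Q$ have any rank, and let $X \subset Q$ be any subscheme of positive dimension and codimension $c$ cut out by forms of degrees $d_1, \dotsc, d_c \ge 2$. We prove that \emph{if $W$ is maximal then $S|_X$ and $T|_X$ are slope stable}. Addington's theorem is the case $c = 0$. The result is quantitative. When $X$ is integral, it says that every proper, non-zero, saturated subsheaf $\FF$ satisfies
\begin{equation}\label{intro_bound}
\deg \FF \le \tfrac12 \rank \FF \cdot \deg X - \tfrac12 \sum (d_i - 1).
\end{equation}
The same bound, phrased with Hilbert polynomials, holds for every $X$, and in that generality the last term is best possible. When linear equations are allowed we say exactly when stability is lost.

The proof works for all Ulrich sheaves and in any characteristic. Following Childs \cite{childs} and Herzog, Ulrich, and Backelin \cite{hub}, we write each equation of $X$ as a power of a matrix of linear forms. Using these matrices as coordinates turns $X$ into a monomial complete intersection, where stability comes down to counting. The passage from commuting linear forms to a monomial basis, and then to an upward-closed set of exponents, is adapted from OpenAI's proof of the Eisenbud--Green--Harris conjecture in characteristic zero \cite[\S2]{egh}. There the coefficients of the forms must lie in a division algebra. For us matrices suffice, because the inequalities we need can be checked on a sum of copies of the sheaf. We use no result of \cite{egh}.

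Stability lets us extend Mukai's example. Bondal and Orlov \cite{bo} studied the double cover of a pencil of quadrics as a space of spinor bundles, and Addington \cite{four} did so for general intersections of up to four quadrics. Kuznetsov \cite{kuznetsov} related the derived category of an intersection of quadrics to Clifford modules on the linear system, and Cheng and Olander \cite{co} have recently studied the stack of spinor sheaves on a family of quadrics. We show that the double cover embeds in the moduli space of semi-stable sheaves as a union of irreducible components, on every non-degenerate complete intersection of dimension at least 2 that lies on a smooth even-dimensional quadric.

In \S\ref{ulrich} we recall Ulrich sheaves and spinor sheaves. In \S\ref{roots} we extract roots of the equations of $X$, and in \S\ref{monomials} we do the counting. In \S\ref{stable} we prove the theorem and show that it is sharp. In \S\ref{moduli} we apply it to moduli spaces.

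\section{Ulrich Sheaves}\label{ulrich}

Let $V$ be a vector space over an algebraically closed field $\kk$, and let $R$ be the homogeneous coordinate ring of $\PP V$. Whenever we speak of Clifford algebras or spinor sheaves we take $\kk = \CC$.

Let $n \ge 1$. A finitely generated graded $R$-module $M$ of dimension $n+1$ is \emph{Ulrich} if it is Cohen--Macaulay with Hilbert series $N/(1-z)^{n+1}$ for some $N$. Equivalently, if $y_0, \dotsc, y_n$ are linear forms with no common zero on the support of the associated sheaf $\EE$, then
\begin{equation}\label{free}
M = \kk[y_0, \dotsc, y_n] \otimes M_0.
\end{equation}
We call $\EE$ an \emph{Ulrich sheaf} of dimension $n$. Since $M$ has depth at least 2, it equals $\Gamma_*(\EE) = \bigoplus_j H^0(\EE(j))$. By an \emph{Ulrich subsheaf} of $\EE$ we mean a subsheaf which is zero or Ulrich of dimension $n$. These correspond to the $R$-submodules of the form $\kk[y] \otimes M'_0$ with $M'_0 \subset M_0$, so the quotient by one is again zero or Ulrich.

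Let $f_1, \dotsc, f_c$ be forms of degrees $d_1, \dotsc, d_c$ that cut the support of $\EE$ in a scheme $X$ of dimension $m = n - c \ge 1$. We allow $c = 0$. Write $\EE|_X = \EE/(f_1, \dotsc, f_c)\EE$ and
\[ s = \sum (d_i - 1), \qquad D = \prod d_i \ge s+1. \]
The $f_i$ form a regular sequence on $M$. Thus $\bar M = M/(f_1, \dotsc, f_c)M$ is Cohen--Macaulay of dimension $m+1$, the sheaf $\EE|_X$ is pure, and $\bar M = \Gamma_*(\EE|_X)$. For the same reason restriction to $X$ preserves short exact sequences of Ulrich sheaves, and the Hilbert polynomial of $\EE|_X$ is $N$ times a polynomial depending only on $m$ and the $d_i$.
\vspace\baselineskip

Now let $q \ne 0$ be a quadratic form on $V$, with quadric $Q$ of positive dimension and Clifford algebra $\Cl$. A finite-dimensional $\ZZ/2$-graded $\Cl$-module $I$ has $\dim I_\ev = \dim I_\odd = N$, and is the same thing as a pair of $N \times N$ matrices of linear forms with $\phi\psi = \psi\phi = q$; see \cite{beh}. Here $\phi$ records the multiplication $V \otimes I_\ev \to I_\odd$. The resolution
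\[ 0 \to R(-1)^N \xrightarrow\phi R^N \to M \to 0 \]
shows that $M$ is Ulrich. We write $S$ for the associated sheaf on $Q$, and $T$ for the one obtained from $\psi$, that is, from the shifted module $I[1]$. Both are exact functors of $I$. The spinor sheaves of \cite{spinor} come from the left ideal $I = \Cl \cdot \det W$ of an isotropic subspace $W \subset V$, which has dimension $2^{\codim W}$.

\begin{proposition}\label{irreducible}
Up to shift there is one irreducible graded $\Cl$-module. It has dimension $2^{\lceil \rank q/2 \rceil}$, and it is the ideal of a maximal isotropic subspace. Its sheaves $S$ and $T$ have no proper non-zero Ulrich subsheaves.
\end{proposition}
\begin{proof}
The kernel of $q$ generates a nilpotent ideal, which kills every irreducible module, so to classify these we may assume that $q$ is non-degenerate. Since $\Cl_\odd$ contains a unit, $I \mapsto I_\odd$ is an equivalence from graded $\Cl$-modules to $\Cl_\ev$-modules. Now $\Cl_\ev$ is a matrix algebra of size $2^{\lceil \rank q/2 \rceil - 1}$ if $\rank q$ is odd, and a product of two such algebras, whose modules are exchanged by the shift, if $\rank q$ is even. For any $q$, a maximal $W$ has codimension $\lceil \rank q/2 \rceil$, so its ideal has the dimension of an irreducible module.

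Let $M' \subset M$ be an Ulrich submodule with $N' > 0$ generators. It has projective dimension 1, so by its Hilbert series it is the cokernel of an $N' \times N'$ matrix $\phi'$ of linear forms. It is killed by $q$, so there is a linear $\psi'$ with $\phi'\psi' = q$, and then $\psi'\phi' = q$. This gives a graded $\Cl$-module of dimension $2N'$. Hence $N' \ge N$ and $M' = M$.
\end{proof}

\section{Roots of the Equations}\label{roots}

In this section we show that a sum of copies of $\bar M$ is a free module over a monomial complete intersection. The first step is known \cite{childs,hub}, and we include the short proof.

\begin{lemma}\label{root}
For every form $f \in R$ of degree $d \ge 1$ there is a square matrix $t$ of linear forms with $t^d = f \cdot 1$.
\end{lemma}
\begin{proof}
Let $\omega \in \kk$ be a root of the $d$th cyclotomic polynomial. We construct $t$ together with a constant matrix $\gamma$ such that $\gamma^d = 1$ and $\gamma t = \omega t \gamma$. If $f = \ell_1 \dotsm \ell_d$ is a product of linear forms, take a basis $e_j$ indexed by $\ZZ/d$ and put $t e_j = \ell_j e_{j+1}$ and $\gamma e_j = \omega^j e_j$.

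Given $(t', \gamma')$ for $f'$ and $(t'', \gamma'')$ for $f''$, put $a = t' \otimes 1$ and $b = \gamma' \otimes t''$. Then $ba = \omega ab$, so the coefficients in the expansion of $(a+b)^d$ are Gaussian binomial coefficients evaluated at $\omega$. All but the first and last are divisible by the cyclotomic polynomial, so $(a+b)^d = a^d + b^d = f' + f''$. Thus $t = a+b$ and $\gamma = \gamma' \otimes \gamma''$ serve for $f' + f''$.
\end{proof}

Apply the lemma to each $f_i$, and let the resulting matrices act on separate factors of a tensor product. We obtain matrices of linear forms $t_1, \dotsc, t_c$, all of one size $r$, with
\[ t_i t_j = t_j t_i, \qquad t_i^{d_i} = f_i \cdot 1. \]
Choose linear forms $x_0, \dotsc, x_m$ with no common zero on $X$. Then $M^r$ is a graded module over a polynomial ring $P = \kk[x_0, \dotsc, x_m, t_1, \dotsc, t_c]$ in $n+1$ variables of degree 1, and so is $\bar M^r$. Because the entries of the $t_i$ lie in $R$, \emph{if $J \subset \bar M$ is an $R$-submodule then $J^r \subset \bar M^r$ is a $P$-submodule.}

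\begin{proposition}\label{monomial_model}
As a graded $P$-module,
\[ \bar M^r = P/(t_1^{d_1}, \dotsc, t_c^{d_c}) \otimes M_0^r. \]
\end{proposition}
\begin{proof}
The $f_i$ and $x_j$ form a system of parameters for $M$, hence a regular sequence. So the elements $t_i^{d_i}$ and $x_j$ of $P$ form a regular sequence on $M^r$ with finite-dimensional quotient. Thus $M^r$ is finitely generated over $P$ and has depth $n+1$, so it is free by the Auslander--Buchsbaum formula. Its Hilbert series is $rN/(1-z)^{n+1}$, so $M^r = P \otimes M_0^r$. Now divide by the $f_i$.
\end{proof}

\section{Counting Monomials}\label{monomials}

Let $\Pi$ be the set of $\alpha \in \ZZ^c$ with $0 \le \alpha_i < d_i$, ordered componentwise. It has $D$ elements. The degree $|\alpha| = \sum \alpha_i$ runs from $0$ to $s$ and has average value $s/2$. We need to know that upward-closed subsets of $\Pi$ are strictly top-heavy.

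\begin{lemma}\label{top_heavy}
If $\Lambda \subset \Pi$ is upward-closed and $0 \le i < s$, then
\[ \#\{ \alpha \in \Lambda : |\alpha| \le i \} \le \#\{ \alpha \in \Lambda : |\alpha| \ge s-i \}. \]
The inequality is strict unless $\Lambda$ is empty or all of $\Pi$.
\end{lemma}
\begin{proof}
By a theorem of de Bruijn, Tengbergen, and Kruyswijk \cite{btk}, $\Pi$ is a disjoint union of chains, each having exactly one element in each of the degrees $b, b+1, \dotsc, s-b$ for some $b$. In such a chain, with $l$ elements say, the conditions $|\alpha| \le i$ and $|\alpha| \ge s-i$ select the lowest $h$ and the highest $h$ elements, for the same $h$. The set $\Lambda$ selects the highest $u$ for some $u$. So the chain contributes $\max(0, u+h-l)$ to the left side and $\min(u,h)$ to the right. The first number is at most the second, and is smaller if $0 < u < l$ and $0 < h < l$.

The chain through $0$ also contains the largest element of $\Pi$. It has $l = s+1$ and $h = i+1$, and if $\Lambda$ is neither empty nor everything then it has $0 < u < l$.
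\end{proof}

Let $\kappa$ be a field and $A = \kappa[\tau_1, \dotsc, \tau_c]/(\tau_1^{d_1}, \dotsc, \tau_c^{d_c})$. If $E$ is a finite-dimensional vector space over $\kappa$ and $F \subset A \otimes E$ is a subspace, write $F_i$ for the space of elements of $F$ of degree at most $i$ in the $\tau$s.

\begin{proposition}\label{dichotomy}
Let $F \subset A \otimes E$ be an $A$-submodule, not necessarily graded. Then either $F = A \otimes F_0$, or else $s \ge 1$ and
\[ \dim F_i + \dim F_{s-1-i} < \dim F \qquad \text{for all } 0 \le i < s. \]
\end{proposition}
\begin{proof}
Choose a basis $e_j$ of $E$. Order the basis $\tau^\alpha e_j$ of $A \otimes E$ first by $|\alpha|$, then lexicographically by $\alpha$, then by $j$. Let $\Lambda_j$ be the set of $\alpha \in \Pi$ for which $\tau^\alpha e_j$ is the largest term of an element of $F$. When we multiply an element by one of the variables, its largest term stays largest if it survives, so $\Lambda_j$ is upward-closed. Since the order refines the degree,
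\[ \dim F_i = \sum_j \#\{ \alpha \in \Lambda_j : |\alpha| \le i \}. \]
If every $\Lambda_j$ is empty or all of $\Pi$ then $\dim F = D \dim F_0$, so the inclusion $A \otimes F_0 \subset F$ is an equality. Otherwise $s \ge 1$, and summing Lemma \ref{top_heavy} over $j$ gives $\dim F_i < \dim F - \dim F_{s-1-i}$.
\end{proof}

\section{Stability}\label{stable}

Since $X$ need not be integral, we use Simpson's form of slope stability \cite{simpson}, \cite[\S1.6]{hl}. For a sheaf $\FF$ of dimension $m$ write
\[ \chi(\FF(j)) = e(\FF) \left( \frac{j^m}{m!} + \hat\mu(\FF) \frac{j^{m-1}}{(m-1)!} + \dotsb \right). \]
A subsheaf $\FF$ of a pure $m$-dimensional sheaf $\mathcal H$ is \emph{saturated} if $\mathcal H/\FF$ is zero or pure of dimension $m$. Its \emph{defect} is
\[ \delta(\FF) = e(\FF) \bigl( \hat\mu(\mathcal H) - \hat\mu(\FF) \bigr), \]
with $\delta(0) = 0$. We call $\mathcal H$ \emph{semi-stable} if $\delta(\FF) \ge 0$ for all saturated $\FF \ne 0, \mathcal H$, and \emph{stable} if $\delta(\FF) > 0$ for all of them. For torsion-free sheaves on a variety we have $\delta(\FF) = \rank \FF \cdot \mu(\mathcal H) - \deg \FF$, so these are the usual notions. A stable sheaf is Gieseker stable.

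\begin{theorem*}
Let $\EE$ be an Ulrich sheaf of dimension $n$, and suppose that forms of degrees $d_1, \dotsc, d_c \ge 2$ cut its support in a scheme $X$ of dimension $n - c \ge 1$. Put $s = \sum (d_i - 1)$. If $\FF \subset \EE|_X$ is saturated, then either $\FF = \EE'|_X$ for an Ulrich subsheaf $\EE' \subset \EE$, or
\[ \delta(\FF) \ge \tfrac12 \max(s, 1). \]
In particular $\EE|_X$ is semi-stable and Gieseker semi-stable, and it is stable if and only if $\EE$ is, if and only if $\EE$ has no proper non-zero Ulrich subsheaf.
\end{theorem*}
\begin{proof}
We keep the notation of \S\ref{roots}. The forms $x_0, \dotsc, x_m$ define a finite map $\pi: X \to \PP^m$. Let $\VV = \pi_*(\EE|_X)$, and let $\VV_i \subset \VV$ be the subsheaf corresponding to the $\kk[x]$-submodule of $\bar M$ generated in degrees at most $i$. By Proposition \ref{monomial_model},
\begin{equation}\label{splitting}
\VV^r = \bigoplus_{\alpha \in \Pi} t^\alpha \cdot \OO_{\PP^m}(-|\alpha|) \otimes M_0^r,
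\end{equation}
and $\VV_i^r$ is the sum of the terms with $|\alpha| \le i$. Thus $\VV$ has slope $-s/2$, the quotient $\VV_i/\VV_{i-1}$ is a sum of copies of $\OO(-i)$, and $\VV_0 = \OO \otimes M_0$.

Let $\GG = \pi_* \FF$, which is saturated in $\VV$. Put $\GG_i = \GG \cap \VV_i$, and let $\rho$ and $\rho_i$ be the ranks of $\GG$ and $\GG_i$. Since $\pi_*$ preserves Hilbert polynomials,
\begin{equation}\label{defect}
\delta(\FF) = -\deg \GG - \rho s/2.
\end{equation}
Let $\kappa$ be the function field of $\PP^m$, and put $\tau_i = t_i/x_0$ and $E = \kappa \otimes M_0^r$. Then the generic fiber of \eqref{splitting} is $A \otimes E$. Since $J = \Gamma_*(\FF)$ is an $R$-submodule of $\bar M$, the generic fiber $F$ of $\GG^r$ is an $A$-submodule. It has $\dim F = r\rho$ and $\dim F_i = r\rho_i$. We consider the two cases of Proposition \ref{dichotomy}.

Suppose first that $F \ne A \otimes F_0$. Then $s \ge 1$, and after dividing by $r$ we have $\rho_i + \rho_{s-1-i} < \rho$. These are integers, so $\rho_i + \rho_{s-1-i} \le \rho - 1$ for $0 \le i < s$. Since $\GG_i/\GG_{i-1}$ embeds in a sum of copies of $\OO(-i)$,
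\begin{align*}
-\deg \GG &\ge \sum_{i=1}^s i (\rho_i - \rho_{i-1}) = \sum_{i=0}^{s-1} (\rho - \rho_i) \\
&= \frac12 \sum_{i=0}^{s-1} (2\rho - \rho_i - \rho_{s-1-i}) \ge \frac{(\rho+1)s}2.
\end{align*}
Thus $\delta(\FF) \ge s/2$ by \eqref{defect}.

Suppose next that $F = A \otimes F_0$. Saturated subsheaves with the same generic fiber are equal, so
\begin{equation}\label{induced}
\GG^r = \bigoplus_{\alpha \in \Pi} t^\alpha \cdot \GG_0^r(-|\alpha|),
\end{equation}
and \eqref{defect} gives $\delta(\FF) = -D \deg \GG_0$. Now $\GG_0$ is a saturated subsheaf of $\OO \otimes M_0$, so its degree is at most zero. If the degree is negative then $\delta(\FF) \ge D \ge s+1$ and we are done. If it is zero then the Pl\"ucker coordinates of $\GG_0$ are constant, so $\GG_0 = \OO \otimes J_0$.

In this last case we must produce $\EE'$. Taking sections in \eqref{induced} gives
\[ J^r = P/(t_1^{d_1}, \dotsc, t_c^{d_c}) \otimes J_0^r. \]
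Hence $J = R J_0$. Because all $d_i \ge 2$, we also get $\dim J_1 = (n+1) \dim J_0$ and $\bar M_1 = M_1$. By \eqref{free}, the subspace $y_0 J_0 + \dotsb + y_n J_0$ of $J_1$ already has dimension $(n+1) \dim J_0$. Therefore
\[ R_1 J_0 = y_0 J_0 + \dotsb + y_n J_0 \quad \text{in } M_1, \]
so $\kk[y] \otimes J_0$ is an $R$-submodule of $M$. It defines an Ulrich subsheaf $\EE'$, and $\EE'|_X$ is the subsheaf of $\EE|_X$ generated by $J_0$, which is $\FF$.

Conversely, we saw in \S\ref{ulrich} that every non-zero Ulrich subsheaf restricts to a saturated subsheaf with the same reduced Hilbert polynomial as $\EE|_X$. So $\EE|_X$ is semi-stable in both senses, and is stable exactly when $\EE$ has no proper non-zero Ulrich subsheaf. Taking $c = 0$ shows that this condition is also equivalent to the stability of $\EE$.
\end{proof}

For spinor sheaves we can allow linear equations as well.

\begin{corollary*}
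Let $Q$ be a quadric of any rank, and let $S$ and $T$ be the spinor sheaves of an isotropic subspace $W$. Let $X \subset Q$ be any subscheme of positive dimension and codimension $c$ cut out by $c$ forms, and let $\PP U$ be its linear span. Then $S|_X$ and $T|_X$ are semi-stable, and each has
\[ 2^{\codim W - \lceil \rank(q|_U)/2 \rceil} \]
Jordan--H\"older factors. Thus they are stable if and only if $W$ is maximal and $\lceil \rank(q|_U)/2 \rceil = \lceil \rank q/2 \rceil$. In particular they are stable if $W$ is maximal and $X$ lies in no hyperplane.
\end{corollary*}
\begin{proof}
Together with $q$, the equations form a regular sequence and generate the ideal of $X$. So the linear ones cut out $\PP U$, we have $q|_U \ne 0$, and the others cut out $X$ from $Q \cap \PP U$. The sheaves $S|_{\PP U}$ and $T|_{\PP U}$ come from $I$ regarded as a module over the Clifford algebra of $q|_U$. By Proposition \ref{irreducible}, a composition series of this module has the stated length, and its factors give Ulrich sheaves with no proper non-zero Ulrich subsheaves. By the theorem these restrict to stable sheaves on $X$, all with the same reduced Hilbert polynomial.
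\end{proof}

If $X$ is integral then $S|_X$ has slope $\frac12 \deg X$, so for maximal $W$ and $d_i \ge 2$ the bound in the theorem gives \eqref{intro_bound}.
\vspace\baselineskip

The constant $s/2$ cannot be increased. Let $\PP W' \subset Q$ be a linear space of dimension $m$, with $1 \le m < \dim Q$. Choose any degrees $d_1, \dotsc, d_c \ge 2$, where $c = \dim Q - m$. General forms of these degrees vanishing on $\PP W'$ cut out an $m$-dimensional $X \supset \PP W'$. Any product of $m+2$ elements of $W'$ is zero in $\Cl$, so $W' I \ne I$. After exchanging $S$ and $T$ if necessary, there is therefore a non-zero linear form on $I_\odd$ that kills $W' I_\ev$. It gives a surjection $S|_X \to \OO_{\PP W'}$, whose kernel has defect exactly $s/2$ by \eqref{defect}. In particular the bound is attained on curves of every multidegree in every quadric of dimension at least 2. We do not claim that it is attained on smooth $X$.

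Nor can complete intersections be replaced by smooth, non-degenerate, arithmetically Gorenstein subvarieties. An elliptic normal curve in $\PP^n$, $n \ge 6$, is cut out by quadrics, and a general quadric through it is smooth. A spinor bundle on this quadric has rank divisible by 4. Its restriction to the curve thus has even rank and even degree, and so is not stable \cite{atiyah}.

\section{Moduli}\label{moduli}

In this last section $X \subset \PP V$ is a complete intersection of dimension at least 2 over $\CC$, with arbitrary singularities. We assume that it has no linear equations and $k \ge 1$ quadratic ones; it may also have equations of higher degree. Let $R_X$ be its coordinate ring and $L \cong \PP^{k-1}$ the linear system of quadrics containing it. We first show that the spinor sheaves of these quadrics fill out whole components of the moduli space, and then locate the double cover among them.

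For $Q \in L$, a graded Clifford module of dimension $2N$ gives a sheaf on $X$ whose Hilbert polynomial depends only on $N$. Let $\mathfrak M_N$ be the stack of Gieseker semi-stable sheaves on $X$ with this polynomial, and $\MM_N$ its moduli scheme \cite{simpson}, \cite[\S4.3]{hl}. Recall that $\MM_N$ is projective, that it is a good quotient of an open subscheme of a Quot scheme, and that its points correspond to polystable sheaves. By the corollary, it contains the set $\Sigma_N$ of all sums $\bigoplus S_i|_X$ with this Hilbert polynomial, where $S_i$ comes from an irreducible Clifford module of some $Q_i \in L$.

Choose a basis $q_1, \dotsc, q_k$ of the quadratic equations. The forms $q_\lambda = q_1 + \lambda_2 q_2 + \dotsb + \lambda_k q_k$ make up an affine chart $L_1 \subset L$. Let $\mathcal C$ be the Clifford algebra of $q_\lambda$ over $\CC[\lambda] = \CC[\lambda_2, \dotsc, \lambda_k]$. Let $Y$ be the affine scheme of pairs $(\phi, \psi)$ of $N \times N$ matrices of linear forms such that
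\begin{equation}\label{Y}
\phi\psi = q_1 + \sum_{j \ge 2} q_j a_j, \qquad \psi\phi = q_1 + \sum_{j \ge 2} q_j b_j
\end{equation}
for some constant matrices $a_j$ and $b_j$. These matrices are unique; they are Eisenbud's operators \cite{eisenbud}. The group $G = GL_N \times GL_N$ acts on $Y$ by change of bases.

The $q_j$ have no linear syzygies, so expanding $\phi\psi\phi$ and $\psi\phi\psi$ in two ways gives $a_j \phi = \phi b_j$ and $b_j \psi = \psi a_j$. Thus if $V$ acts on $\CC^N \oplus \CC^N$ through $\phi$ and $\psi$, it commutes with the operators $\lambda_j = b_j \oplus a_j$. By \eqref{Y} these operators are linear combinations of the $v^2$ for $v \in V$, so they commute with each other. The same holds with coefficients in any ring. Hence $Y$ parametrizes graded $\mathcal C$-module structures on $\CC^N \oplus \CC^N$. By Schur's lemma, each composition factor of such a module is an irreducible Clifford module of a quadric in $L_1$.

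\begin{proposition}\label{components}
Sending $(\phi, \psi)$ to $\coker(\phi|_X)$ defines open immersions
\[ [Y/G] \to \mathfrak M_N \qquad \text{and} \qquad Y \git G \to \MM_N. \]
The image of the second consists of the points of $\Sigma_N$ with all $Q_i \in L_1$. The set $\Sigma_N$ is a union of connected components of $\MM_N$.
\end{proposition}
\begin{proof}
A point of $Y$ gives a complex
\begin{equation}\label{periodic}
\dotsb \to R_X(-3)^N \xrightarrow\phi R_X(-2)^N \xrightarrow\psi R_X(-1)^N \xrightarrow\phi R_X^N.
\end{equation}
For an irreducible module this is the periodic resolution of an Ulrich module $M$ over $R/(q_\lambda)$, reduced modulo a sequence that is regular on both, so it resolves $\bar M$. By induction on the length, \eqref{periodic} always resolves a Cohen--Macaulay module of dimension at least 3. Its sheaf $\FF$ is an iterated extension of the stable sheaves given by the composition factors, hence is Gieseker semi-stable. Moreover the module equals $\Gamma_*(\FF)$, and $H^1(\FF(j)) = 0$ for all $j$. In each degree the universal complex \eqref{periodic} is a bounded complex of vector bundles on $Y$ which is a resolution on every fiber. So it resolves a flat family, compatibly with base change, and we get a morphism $[Y/G] \to \mathfrak M_N$.

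This morphism is fully faithful. Indeed, by cohomology and base change, \eqref{periodic} resolves $\Gamma_*$ in families too. So an isomorphism between the families given by $(\phi,\psi)$ and $(\phi',\psi')$ lifts to matrices $g_0, g_1, g_2, \dotsc$ of functions on the base, with $g_0 \phi = \phi' g_1$ and $g_1 \psi = \psi' g_2$. They are unique, and hence invertible, because the resolutions are linear. Comparing coefficients of $q_1$ in $g_0 \phi\psi = \phi'\psi' g_2$ gives $g_0 = g_2$. Thus the isomorphism comes from a unique $(g_0, g_1) \in G$.

To see that it is an open immersion, take a flat family $\FF$ over a Noetherian local $\CC$-algebra $B$ with residue field $\CC$, whose closed fiber comes from $(\phi,\psi) \in Y$. It suffices to show that $\FF$ comes from a $B$-point of $Y$, since such a point spreads out to a neighborhood. By the vanishing of $H^1$, each graded piece of $\Gamma_*(\FF)$ is free over $B$ and commutes with base change. By Nakayama's lemma, \eqref{periodic} therefore lifts to a resolution of $\Gamma_*(\FF)$ over $R_X \otimes B$, with linear differentials $\phi_1, \phi_2, \phi_3, \dotsc$. Over $R \otimes B$ we have
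\[ \phi_1\phi_2 = \sum_{j \ge 1} q_j a_j, \qquad \phi_2\phi_3 = \sum_{j \ge 1} q_j b_j, \]
where $a_1$ and $b_1$ reduce to the identity. Replacing $\phi_2$ by $\phi_2 a_1^{-1}$ and $\phi_3$ by $a_1 \phi_3 b_1^{-1}$, we may assume that $a_1 = b_1 = 1$. Comparing coefficients of $q_1$ in the two expansions of $\phi_1\phi_2\phi_3$ now gives $\phi_3 = \phi_1$. So $(\phi_1, \phi_2)$ satisfies \eqref{Y}, as required.

The image is closed under S-equivalence. For if it contains a sheaf then it contains the sum of its Jordan--H\"older factors, by the first paragraph. The converse holds because the image is open and a sheaf degenerates to that sum. Hence the image is the preimage of an open subscheme of $\MM_N$. This subscheme and $Y \git G$ both corepresent $[Y/G]$, so they are isomorphic, and the points are as described.

Any finite subset of $L$ lies in some chart. So $\Sigma_N$ is open, and a point of $\Sigma_N$ determines its quadrics $Q_i$. Finally, let $H_a$ be the reduced projective scheme of pairs $(Q,W)$ with $Q \in L$ and $W$ isotropic of codimension $a$. Locally on $H_a$ the ideals $\Cl \cdot \det W$ form a family of Clifford modules, so $S|_X$ and $T|_X$ define two morphisms $H_a \to \MM_{2^{a-1}}$. Taking direct sums, we see that $\Sigma_N$ is a finite union of images of products of the $H_a$. Thus it is closed.
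\end{proof}

Now suppose that $L$ contains a smooth quadric, and put $l = \lceil \dim V/2 \rceil$ and $N = 2^{l-1}$. If $\dim V$ is even, let $\tilde L \to L$ be the double cover obtained by taking a square root of the discriminant. If $\dim V$ is odd, let $\tilde L = L$. In both cases $\tilde L$ is reduced. Let $L^\circ \subset L$ be the set of quadrics of rank at least $2l-1$, and $\tilde L^\circ$ its preimage, which is dense in $\tilde L$.

\begin{proposition}\label{double_cover}
The spinor sheaves define a closed embedding $\tilde L \to \MM_N$. It is an open immersion on $\tilde L^\circ$, whose points are exactly the stable sheaves in $\Sigma_N$. Thus $\tilde L$ is a union of irreducible components of $\MM_N$. As a set, it is a union of connected components if and only if $L \setminus L^\circ$ is finite.
\end{proposition}
\begin{proof}
Let $\tilde L_1$ be the preimage of the chart $L_1$. Identify $\mathcal C$ with $\bigwedge V \otimes \CC[\lambda]$ by antisymmetrization. If $\dim V = 2l$, a generator $z$ of $\bigwedge^{2l} V$ is central in $\mathcal C_\ev$, and $z^2$ is the discriminant up to a constant. So in both cases
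\[ \OO(\tilde L_1) = \bigl( \textstyle\bigwedge^0 V \oplus \bigwedge^{2l} V \bigr) \otimes \CC[\lambda] \]
is a central subalgebra of $\mathcal C_\ev$. Write $\xi \mapsto \xi^\natural$ for the projection onto it.

By Proposition \ref{irreducible}, a module $I \in Y$ is irreducible if and only if one of its composition factors belongs to a quadric in $L^\circ$. Let $Y^\circ \subset Y$ be the locus of these modules. It is open, being the locus where some joint eigenvalue of the $\lambda_j$ lies in $L^\circ$, and it is the preimage of the stable locus in $Y \git G$. A quadric of rank $2l-1$ has one irreducible module. A quadric of rank $2l$ has two, distinguished by the scalar by which $z$ acts on $I_\odd$. Thus the orbits in $Y^\circ$ correspond to the points of $\tilde L^\circ \cap \tilde L_1$. The correspondence is compatible with change of chart, since rescaling $q$ and $\psi$ by a constant rescales $z$ by its $l$th power.

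Consider a point $I$ of $Y^\circ$ with values in a finite-dimensional local $\CC$-algebra $B$. By Burnside's theorem and Nakayama's lemma, $\mathcal C_\ev \otimes B \to \End_B(I_\odd)$ is surjective. So $\OO(\tilde L_1)$ acts on $I_\odd$ through a homomorphism $p$ to $B$. We claim that
\begin{equation}\label{trace}
\tr(\xi \mid I_\odd) = N \cdot p(\xi^\natural) \qquad \text{for all } \xi \in \mathcal C_\ev.
\end{equation}
The form $q_{p(\lambda)}$ on $V \otimes B$ has an orthogonal basis. Its members are units of the Clifford algebra, with at most one exception if $\dim V$ is even and none if it is odd. It is enough to show that a product of $j$ distinct basis vectors has trace zero when $j$ is even and $0 < j < \dim V$. Choose a basis vector $u$ that occurs in the product and a basis vector $u'$ that does not, both units. Conjugation by the even element $uu'$ changes the sign of the product, and the claim follows.

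By Le Bruyn and Procesi \cite{lp}, the invariants of quiver representations are generated by traces along oriented cycles. Since $G$ is reductive, $\OO(Y)^G$ is thus generated by the functions $\tr(\xi \mid I_\odd)$. Define
\[ \theta: \OO(Y)^G \to \OO(\tilde L_1), \qquad \tr(\xi \mid I_\odd) \mapsto N \xi^\natural. \]
This is well defined, because by \eqref{trace} any relation among the traces holds among the $N\xi^\natural$ on a dense subset of $\tilde L_1$. It is surjective, so it gives a closed embedding $\tilde L_1 \to Y \git G$. By \eqref{trace} again, $\ker \theta$ vanishes at every Artinian point of $Y^\circ$, hence on the scheme $Y^\circ$. So the embedding is an isomorphism over the stable locus.

The maps for different charts agree on $\tilde L^\circ$, so they glue. Taking $\xi \in \CC[\lambda]$ shows that a point over $Q$ goes to a sum with all $Q_i = Q$. Hence the preimage of $Y \git G$ in $\tilde L$ is exactly $\tilde L_1$. These open sets cover $\Sigma_N$, so $\tilde L \to \MM_N$ is a closed embedding.

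If $L \setminus L^\circ$ is finite then so is $\Sigma_N \setminus \tilde L^\circ$, and hence $\tilde L$ is open in $\Sigma_N$. If not, then since $H_{l-1}$ maps onto $L \setminus L^\circ$, it contains an irreducible curve with non-constant image in $L$. Fix a point $(Q_0, W_0)$ on this curve, with sheaves $S_0$ and $T_0$, and consider $(S \oplus T_0)|_X$ as $(Q,W)$ moves along it. For $Q \ne Q_0$ this does not lie in $\tilde L$. At $(Q_0,W_0)$ it gives the only point of $\Sigma_N$ that has all $Q_i = Q_0$ and is fixed by exchanging $\phi$ and $\psi$. But this exchange preserves $\tilde L^\circ$, hence its closure, and so fixes the unique point of $\tilde L$ over $Q_0$. Thus the curve meets $\tilde L$ without lying in it, and $\tilde L$ is not a union of connected components.
\end{proof}

Quadrics of corank at least 2 have codimension 3 in the space of all quadrics. So for a general intersection of $k \ge 2$ even-dimensional quadrics, of dimension at least 2, the double cover is always an irreducible component of the moduli space, and it is a connected component exactly when $k \le 4$.

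\end{document}
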